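# Convergence of the Constrained Pressure Residual Preconditioner for Two-Phase Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constrained pressure residual (CPR) preconditioner combines an approximate pressure solve with a block incomplete factorization of the whole Jacobian. It is the standard linear solver in reservoir simulation, but its mesh-independent convergence has not been proved. We analyze it for the fully implicit upstream discretization of incompressible two-phase flow. When the cells are ordered along the flow and an explicit coupling number $\Lambda$ is small, CPR converges with factor at most $\rho+C\Lambda$. Here $\rho$ is the factor of the pressure solver, and $C$ is an absolute constant, valid for all grids and permeabilities. For Lipschitz states on Cartesian grids we remove the smallness condition and obtain a GMRES rate independent of the mesh size and the Courant number. For arbitrary orderings we prove a mesh-independent rate at each fixed Courant number. With the lexicographic ordering, the iteration count can grow linearly with that number.

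## 1. Introduction

We consider two immiscible, incompressible fluids, water and oil, in a rigid porous medium $\Omega\subset\mathbb R^d$, $d=2,3$. Without gravity and capillarity, the flow is governed by

$$
\begin{aligned}
\text{Darcy's law:}&\quad \boldsymbol v=-\lambda(s)\boldsymbol K\nabla p,\\
\text{volume balance:}&\quad \operatorname{div}\boldsymbol v=Q,\\
\text{water balance:}&\quad \phi\,\partial_t s+\operatorname{div}(f(s)\boldsymbol v)=Q^w .
\end{aligned}
$$

Here $p$ is the pressure, $s$ the water saturation, $\boldsymbol v$ the total velocity, $\boldsymbol K$ the permeability and $\phi$ the porosity, and $Q,Q^w$ are injection rates. The phase mobilities $\lambda_w,\lambda_o\in C^2[0,1]$ are nonnegative, with $\lambda_w'\ge0\ge\lambda_o'$ and $\lambda=\lambda_w+\lambda_o>0$. The fractional flow is $f=\lambda_w/\lambda$, so $f'\geq0$.

In field models, the permeability and the local Courant number vary over many orders of magnitude. Simulators therefore use fully implicit time stepping, and each Newton step requires solving a large system that couples an elliptic equation to a hyperbolic one.

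The usual preconditioner for this system is CPR, introduced by Wallis [17, 18] after the combinative method of Behie and Vinsome [2]. Nearly all implementations use algebraic multigrid for the pressure and then an incomplete factorization of the full matrix [5, 11]. The choice of pressure equation is studied in [7, 16], and the effect of capillarity is examined experimentally in [3]. Combinations of multigrid and incomplete factorization are analyzed in [8] for symmetric positive definite matrices.

Ordering the cells along the flow makes upstream transport triangular [1, 10, 14]. The work closest to ours is Kwok's thesis [9], which uses this ordering in the second stage of CPR. It observes that, for cocurrent flow, the factorization error is then confined to the pressure columns, and it examines the spectrum of the preconditioned matrix. We know of no theorem that bounds the convergence of CPR independently of the mesh, even for the model above.

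We prove four such results, three upper bounds and one lower bound. They concern the method as implemented, with an inexact pressure solve and an incomplete factorization of the coupled matrix.

1. In an upwind ordering and for small $\Lambda$, CPR converges with factor at most $\rho+C\Lambda$ on any grid (Theorem 4.1). On Cartesian grids with bounded coefficients, $\Lambda$ is controlled by the Courant number times the largest saturation jump.
2. For Lipschitz states, GMRES converges at a fixed rate with no small-step condition (Theorem 4.6). The iteration count depends logarithmically on the stability constant of the Jacobian, which is bounded for most time steps (Proposition 4.7).
3. In any ordering, CPR has a mesh-independent rate at each fixed Courant number (Theorem 4.8).
4. In the lexicographic ordering, the iteration count can be proportional to the Courant number (Theorem 5.1).

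The main difficulty is that the coupling perturbs the pivots, and these perturbations can accumulate along flow paths. We control them in an energy norm through a telescoping inequality for a positive majorant.

Section 2 describes the discretization and the preconditioner. Section 3 states the stability of the incomplete factorization, and Section 4 derives the convergence theorems. The lower bound is in Section 5 and conclusions are in Section 6. Two longer proofs are given in the appendices.

## 2. Two-Phase Formulation and its Discretization

The grid consists of cells $i$ with pore volumes $\phi_i>0$ and connections $e$ with transmissibilities $K_e>0$. A connection joins two cells, with at most one connection per pair, or joins a cell to the exterior. At exterior ends, the pressure and the injected saturation are prescribed. Every connected component of the grid has an exterior connection.

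We orient each connection from its end $e^-$ of higher pressure to its other end $e^+$, breaking ties so that there is no directed cycle. With $v_e=K_e\lambda(s_{e^-})(p_{e^-}-p_{e^+})$ and time step $\tau$, the backward Euler upstream scheme is

$$
\sum_{e^-=i}v_e-\sum_{e^+=i}v_e=Q_i,\qquad
\phi_i\frac{s_i-s_i^{\rm old}}{\tau}+\sum_{e^-=i}f(s_i)v_e-\sum_{e^+=i}f(s_{e^-})v_e=Q_i^w,
\tag{2.1}
$$

where $Q_i\ge0$. We linearize at a state $(\bar p,\bar s)$ with the orientations frozen. From now on $v_e\geq0$ is the flux of that state, and $p,s$ are increments. Increments and auxiliary cell vectors vanish in the exterior. Write $f_i'=f'(\bar s_i)$ and

$$
a_e=K_e\lambda(\bar s_{e^-}),\qquad b_e=v_ef'_{e^-},\qquad c_e=v_e\frac{\lambda'}{\lambda}(\bar s_{e^-}),\qquad g_e=f(\bar s_{e^+})-f(\bar s_{e^-}).
$$

With $t_j=\phi_j/\tau+\sum_{e^-=j}b_e$, define

$$
(Dp)_e=p_{e^-}-p_{e^+},\qquad (cs)_e=c_es_{e^-},\qquad (Gw)_j=\sum_{e^+=j}g_ew_e,\qquad (Ts)_j=t_js_j-\sum_{e^+=j}b_es_{e^-}.
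$$

The matrix $A=D^TaD$ is symmetric positive definite. Products and absolute values of vectors are taken entrywise, as are absolute values of matrices.

In each cell, subtract $f(\bar s_i)$ times the first linearized equation from the second. The Jacobian becomes

$$
J(p,s)=(D^Tw,\;Ts+Gw),\qquad w=aDp+cs.
\tag{2.2}
$$

An *upwind ordering* is a numbering of the cells in which $e^-$ always precedes $e^+$. In such an ordering $T$ is lower triangular with nonpositive off-diagonal entries, so $T^{-1}\ge0$.

The first stage of CPR applies a pressure solver $B$ to the volume balance, which is the true-IMPES pressure equation of this model. We assume throughout that

$$
\|I-BA\|_A\le\rho<1 .
$$

For the second stage, fix an ordering and partition $J$ into $2\times2$ cell blocks, with strictly lower and upper parts $\mathcal L$ and $\mathcal U$. Let

$$
M=(\mathcal D+\mathcal L)\mathcal D^{-1}(\mathcal D+\mathcal U),\qquad
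\mathcal D_j=J_{jj}-\sum_{i<j}J_{ji}\mathcal D_i^{-1}J_{ij}.
\tag{2.3}
$$

This is block ILU(0) if no three cells are pairwise connected, as on Cartesian grids. On other grids it is the diagonal variant of ILU(0). The error propagation matrix of CPR is

$$
\mathcal E=(I-M^{-1}J)\bigl(I-\operatorname{diag}(B,0)J\bigr).
$$

It is unaffected by the row operation leading to (2.2).

We apply GMRES to the preconditioned matrix $I-\mathcal E$, in the inner product of the norm under consideration. Its residual $\boldsymbol r_k$ minimizes $\|\Phi(\mathcal E)\boldsymbol r_0\|$ over polynomials $\Phi$ of degree at most $k$ with $\Phi(1)=1$.

## 3. Stability of the Incomplete Factorization

This section uses an upwind ordering. Choose positive numbers $W_i\ge\sum_{e^-=i}c_e^2/a_e$ and positive cell weights $m_i$. Set $m_e=m_{e^-}$ if $e^-$ is a cell, and $m_e=m_{e^+}$ otherwise. For fluxes, pressures and saturations, define

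$$
\|w\|_{F,m}^2=\sum_e\frac{m_e^2w_e^2}{a_e},\qquad
\|p\|_{A,m}=\|aDp\|_{F,m},\qquad
\|s\|_{W,m}^2=\sum_im_i^2W_is_i^2 .
$$

Then $\|cs\|_{F,m}\le\|s\|_{W,m}$. The *coupling number* is

$$
\Lambda_m=\sup_{w\ne0}\frac{\|T^{-1}|G|w\|_{W,m}}{\|w\|_{F,m}} .
\tag{3.1}
$$

It measures the saturation response to a change of flux. We drop the subscript $m$ when $m\equiv1$.

Let $1+\mu$ be the largest ratio of the weights of two connected cells. Let $\Theta\ge1$ be the smallest constant such that, for all $y$,

$$
\sum_iA_{ii}y_i^2\le\Theta^2\Bigl(\|y\|_A^2+\sum_i\frac1{A_{ii}}\sum_{\substack{e\ne e'\\ e^-=e'^-=i}}a_ea_{e'}y_{e^+}^2\Bigr).
\tag{3.2}
$$

For $m\equiv1$ we have $\mu=0$, and $\Theta$ plays no role below.

**Theorem 3.1.** *There are absolute constants $\varepsilon_0,C>0$ with the following property. If $\Lambda_m+\mu\Theta\le\varepsilon_0$, then the pivots in (2.3) are invertible and*

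$$
(M-J)(p,s)=(R_pp,\;R_sp)
$$

*for some matrices $R_p,R_s$. Moreover, there is a norm $|||\cdot|||\ge\|\cdot\|_A$ such that, for all $z$ and $w$,*

$$
\|z\|_{A,m}\le C|||mz|||,\qquad |(D^Tw,m^2z)|\le C\|w\|_{F,m}|||mz|||,
\tag{3.3}
$$

$$
((A+R_p)z,m^2z)\ge\tfrac18|||mz|||^2,\qquad
\|T^{-1}R_sz\|_{W,m}\le C\Lambda_m|||mz||| .
\tag{3.4}
$$

*If $m\equiv1$, then also*

$$
((A+2R_p)z,z)\ge-C\Lambda|||z|||^2 .
\tag{3.5}
$$

The proof is in Appendix A. Since $I-M^{-1}J=M^{-1}(M-J)$, the error after the second stage depends only on the pressure error $p$ before it. We denote the new error by $\mathcal Sp=(q,\sigma)$.

**Corollary 3.2.** *After decreasing $\varepsilon_0$, the hypotheses of Theorem 3.1 imply*

$$
\|q\|_{A,m}\le C\|p\|_{A,m},\qquad \|\sigma\|_{W,m}\le C\Lambda_m\|p\|_{A,m}.
$$

*If $m\equiv1$, then $\|q\|_A\le(1+C\Lambda)\|p\|_A$.*

*Proof.* Put $z=p-q$. From $M(q,\sigma)=(R_pp,R_sp)$ we get

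$$
J(q,\sigma)=(R_pz,R_sz).
\tag{3.6}
$$

The two components of this identity read

$$
(A+R_p)z=D^T(aDp+c\sigma),\qquad T\sigma=R_sz-G(aDp-aDz+c\sigma).
$$

By (3.3), (3.4) and (3.1),

$$
|||mz|||\le C(\|p\|_{A,m}+\|\sigma\|_{W,m}),\qquad
\|\sigma\|_{W,m}\le C\Lambda_m\bigl(|||mz|||+\|p\|_{A,m}+\|\sigma\|_{W,m}\bigr).
$$

For small $\Lambda_m$ this gives $|||mz|||\le C\|p\|_{A,m}$ and the first two claims. For $m\equiv1$, the first component also gives

$$
\|q\|_A^2=\|p\|_A^2-((A+2R_p)z,z)+2(c\sigma,Dz),
$$

and the last claim follows from (3.5). ∎

## 4. Two-Stage Preconditioners

### 4.1. Upwind Ordering

The pressure error after the first stage is $\mathcal P(p,s)=(I-BA)p-BD^Tcs$. Thus $\mathcal E=\mathcal S\mathcal P$, and for every polynomial $\Phi$,

$$
\mathcal E\,\Phi(\mathcal E)=\mathcal S\,\Phi(\mathcal K)\,\mathcal P,\qquad \mathcal K=\mathcal P\mathcal S .
\tag{4.1}
$$

The matrix $H=A^{-1}D^Tc$ satisfies $\|Hs\|_A\le\|cs\|_F\le\|s\|_W$.

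#### 4.1.1. Weak Coupling

**Theorem 4.1.** *There are absolute constants $\varepsilon_0,C>0$ such that the following holds on any grid, for any data and any time step. If $\Lambda\le\varepsilon_0$, then in an upwind ordering*

$$
\|\mathcal E^k\|\le5(\rho+C\Lambda)^{k-1},\qquad k\ge1,
$$

*in the norm $(\|p\|_A^2+\|s\|_W^2)^{1/2}$. The same bound holds for the relative residual of GMRES.*

*Proof.* Since $BD^Tc=BAH$ and $\|BA\|_A\le2$, we have $\|\mathcal P(p,s)\|_A\le\rho\|p\|_A+2\|s\|_W$. Hence $\|\mathcal P\|\le\sqrt5$. Corollary 3.2 gives $\|\mathcal S\|\le2$ and $\|\mathcal K\|_A\le\rho+C\Lambda$. Now apply (4.1). ∎

*Remark.* Theorems 3.1 and 4.1 use only the form (2.2), the signs $a_e,t_i>0$ and $b_e\ge0$, and the absence of directed cycles. They therefore also cover gravity, provided both phases cross each connection in the same direction. If $\delta_w,\delta_o\ge0$ are the phase potential drops, the coefficients become $c_e=K_e(\lambda_w'\delta_w+\lambda_o'\delta_o)$ and $b_e=K_e((1-f)\lambda_w'\delta_w-f\lambda_o'\delta_o)\geq0$.

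The coupling number can be estimated from local quantities.

**Lemma 4.2.** *Let $\theta>0$ be a cell vector, and suppose that $\beta=\frac12(\theta\,T\mathbf 1+T^T\theta)>0$. Then*

$$
\Lambda_m^2\le\max_i\frac{m_i^2W_i}{\beta_i}\cdot\max_{j,\ e^+=j}\ \frac{\theta_j^2}{\beta_jm_e^2}\sum_{e'^+=j}a_{e'}g_{e'}^2 .
$$

*Proof.* Applying $2s_is_j\le s_i^2+s_j^2$ to the off-diagonal terms gives $(Ts,\theta s)\ge\sum_i\beta_is_i^2$. For $Ts=|G|w$, the Cauchy–Schwarz inequality then yields

$$
\sum_j\beta_js_j^2\le\sum_j\frac{\theta_j^2}{\beta_j}\Bigl(\sum_{e^+=j}a_eg_e^2\Bigr)\Bigl(\sum_{e^+=j}\frac{w_e^2}{a_e}\Bigr),
$$

which implies the claim. ∎

For the rest of the paper, $\Omega$ is the unit square or cube, divided into cubic cells of side $h\le\frac12$. There is a connection across each interior face and across some boundary faces. We call $\nu=\tau/h$ the Courant number and use the norm

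$$
\|(p,s)\|^2=\|p\|_A^2+\sum_i\phi_is_i^2 .
$$

Let $[\bar s]$ be the largest jump of $\bar s$ across a connection that enters a cell. For a fixed $L\ge1$, we consider the following assumptions.

**(A1)** The numbers $h^{2-d}a_e$ and $h^{-d}\phi_i$ lie in $[L^{-1},L]$, all pressure drops satisfy $v_e/a_e\le Lh$, and $\sum_{e^+=j}v_e\le\sum_{e^-=j}v_e$ in every cell.

**(A2)** $[\bar s]\le Lh$.

**(A3)** $\tau\le L$, and $\tau\sum_{e^+=j}v_e(f'_{e^-}-f'_j)\le\frac32\phi_j$ in every cell with $f_j'<1/L$.

The last part of (A1) holds whenever the state satisfies the volume balance in (2.1). The second part of (A3) limits the focusing of characteristics where $f'$ degenerates, and it is vacuous if $f'\ge1/L$. From now on, constants may depend on $L$ and the mobilities. Under (A1),

$$
(T^T\mathbf 1)_j\ge\frac{\phi_j}{\tau},\qquad
(T\mathbf 1)_j\ge\frac{\phi_j}{\tau}-\sum_{e^+=j}v_e(f'_{e^-}-f'_j)\ge\phi_j\Bigl(\frac1\tau-\frac{C[\bar s]}h\Bigr).
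\tag{4.2}
$$

**Corollary 4.3.** *Assume (A1) and an upwind ordering. There is $c_0>0$ such that $\nu[\bar s]\le c_0(1-\rho)$ implies*

$$
\Lambda\le C\nu[\bar s],\qquad \|\mathcal E^k\|\le C\Bigl(\frac{1+\rho}2\Bigr)^{k-1}.
$$

*Proof.* We may take $W=C\phi$. For small $c_0$, (4.2) gives $T\mathbf 1\ge0$, so $\beta\ge\phi/(2\tau)$ for $\theta=m=\mathbf 1$. Also $\sum_{e^+=j}a_eg_e^2\le C\phi_j[\bar s]^2/h^2$. Apply Lemma 4.2 and Theorem 4.1. ∎

This covers arbitrary fronts at small Courant numbers. It also covers Lipschitz states at arbitrarily large Courant numbers, as long as $\tau$ is below a threshold independent of $h$.

#### 4.1.2. Large Time Steps

We now remove that threshold by using a weight that decays along the flow.

Under (A1) we have $\Theta\le C$, for the orientation given by any ordering. To see this, note that each cell belongs to a square of four cells. The first of these in the ordering has two outgoing connections inside the square. The last sum in (3.2) therefore controls $y$ at one cell of the square, and $\|y\|_A$ controls the differences to the other three.

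**Lemma 4.4.** *Assume (A1)–(A3), and let $\eta>0$. There are constants $\gamma,h_0,r,C$, depending also on $\eta$, and admissible weights $C^{-1}\phi\le W\le C\phi$ such that the following hold for $h\le h_0$ and $m=\exp(\gamma(\bar p-\min\bar p))$.*

*(i) $1\le m\le C$ and $\Lambda_m+\mu\Theta\le\eta$.*

*(ii) There is a subspace $\mathcal V$ of codimension at most $r$, independent of $\tau$, on which $\|Hs\|_{A,m}\le4\|s\|_{W,m}$.*

*Proof.* (i) Let $0<\varepsilon\le1$. Until $\varepsilon$ is fixed, constants do not depend on it. Put

$$
V_i^2=\frac1{\phi_i}\sum_{e^-=i}\frac{v_e^2}{a_e}\le C .
$$

The inflow and outflow of cell $i$ are at most $C\phi_iV_i/h$. By (A2), the sum in (4.2) is thus at most $C\phi_jV_j$. If $f_j'\ge1/L$, then $CV_j\le3/(2\tau)+C'f_j'V_j^2$. Using (A3) in the other cells, we obtain

$$
(T\mathbf 1)_j\ge-\phi_j\Bigl(\frac1{2\tau}+Cf_j'V_j^2\Bigr)\qquad\text{for all }j.
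$$

Take $\theta=m^2/(f'+\varepsilon)$, and let $h\le\varepsilon$ and $2\gamma Lh\le1$. For every connection leaving a cell,

$$
\theta_{e^+}\le\theta_{e^-}\bigl(1-\gamma v_e/a_e+Ch/\varepsilon\bigr).
$$

Hence

$$
(T^T\theta)_i=\frac{\theta_i\phi_i}{\tau}+f_i'\sum_{e^-=i}v_e(\theta_i-\theta_{e^+})
\ge\theta_i\phi_i\Bigl(\frac1\tau+\gamma f_i'V_i^2-\frac{Cf_i'V_i}{\varepsilon}\Bigr).
$$

The last term is at most $1/(4\tau)+C'\varepsilon^{-2}f_i'V_i^2$. Choosing $\gamma=C''\varepsilon^{-2}$ with $C''$ large gives

$$
\beta_i\ge\tfrac18\theta_i\phi_i\bigl(1/\tau+\gamma f_i'V_i^2\bigr).
$$

Let $W_i=C_1\phi_i(V_i^2+\varepsilon)$, where $C_1=1+\max(\lambda'/\lambda)^2$. The first factor in Lemma 4.2 is at most

$$
C\max_i\frac{(f_i'+\varepsilon)(V_i^2+\varepsilon)}{1/\tau+\gamma f_i'V_i^2}\le C(1/\gamma+\varepsilon\tau)\le C\varepsilon .
$$

The second factor is at most $C$, because $|g_e|\le Ch(f'_{e^+}+\varepsilon)$ and $m_{e^+}\le m_e$. Thus $\Lambda_m^2\le C\varepsilon$. Now fix $\varepsilon$ small. The bound on $m$ follows from (A1), and $\mu\le e^{\gamma Lh}-1$ tends to zero with $h$.

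(ii) We use a weighted energy argument of Combes–Thomas type [4]. Let $y=Hs$, $X=\|y\|_{A,m}$ and $x=\|s\|_{W,m}$. For every connection,

$$
|D(m^2y)_e-m_e^2(Dy)_e|\le2\gamma Lh\,m_e^2|y_{e^+}| .
$$

Testing $Ay=D^Tcs$ with $m^2y$ gives $X^2\le xX+(x+X)Z$, where $Z^2=C\sum_i\phi_iy_i^2$. It follows that $X\le2x+2Z$.

Partition the grid into $r\le C\delta^{-d}$ rectangular blocks with sides at most $\delta$. Let $\mathcal V$ consist of the vectors $s$ for which $Hs$ has zero mean on every block. On $\mathcal V$, the discrete Poincaré inequality gives $Z\le C\delta X$. Choose $\delta$ so that $Z\le X/4$. ∎

The next lemma is a form of Nevanlinna's determinant argument for Krylov methods [15]. It rests on the following fact. If $X$ has rank at most $r$, then at most $r$ singular values of $I-X$ exceed one, so

$$
|\det(I-X)|,\ \ \|\operatorname{adj}(I-X)\|\ \le\ (1+\|X\|)^r .
\tag{4.3}
$$

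**Lemma 4.5.** *Suppose that, in a norm given by an inner product, $\|\mathcal K\|\le\kappa$, $\|(I-\mathcal K)^{-1}\|\le\kappa'$, and $\|\mathcal Kp\|\le\frac14\|p\|$ on a subspace of codimension at most $r$. For every $k$ there is a polynomial $\Phi$ of degree at most $k$ with $\Phi(1)=1$ and*

$$
\|\Phi(\mathcal K)\|\le4(1+4\kappa)^r(1+\kappa\kappa')^r\,2^{-k}.
$$

*Proof.* Set $N_1=(1+4\kappa)^r$ and $N_2=(1+\kappa\kappa')^r$. Orthogonal projection onto the subspace splits $\mathcal K=\mathcal K_1+\mathcal K_2$, where $\|\mathcal K_1\|\le\frac14$, $\|\mathcal K_2\|\le\kappa$ and $\operatorname{rank}\mathcal K_2\le r$. Let

$$
\Delta(\zeta)=\det\bigl(I-(\zeta-\mathcal K_1)^{-1}\mathcal K_2\bigr).
$$

By (4.3), $\Delta(\zeta)$ and $\Delta(\zeta)(\zeta-\mathcal K)^{-1}$ are analytic for $|\zeta|\ge\frac12$ and bounded there by $N_1$ and $4N_1$, respectively. Moreover, $1/\Delta(1)=\det(I+(I-\mathcal K)^{-1}\mathcal K_2)$, so $|\Delta(1)|\ge1/N_2$.

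Let $\Phi_0$ be the polynomial part of $\zeta^k\Delta(\zeta)$ at infinity. Contracting a large circle gives

$$
\Phi_0(\mathcal K)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1/2}\zeta^k\Delta(\zeta)(\zeta-\mathcal K)^{-1}\,d\zeta,
$$

so $\|\Phi_0(\mathcal K)\|\le2N_12^{-k}$. Cauchy's estimates give $|\Phi_0(1)-\Delta(1)|\le N_12^{-k}$. Take $\Phi=\Phi_0/\Phi_0(1)$ if $2^k\ge2N_1N_2$, and $\Phi=1$ otherwise. ∎

For large steps we need a measure of how far $J$ is from being singular. We use

$$
\Gamma=\|J^{-1}\operatorname{diag}(A,T)\|,
$$

with $\Gamma=\infty$ if $J$ is singular. This constant does not involve the preconditioner.

**Theorem 4.6.** *There are constants $h_0,\rho_0,r,C>0$, depending only on $L$ and the mobilities, with the following property. Assume (A1)–(A3), an upwind ordering, $h\le h_0$, $\rho\le\rho_0$ and $\Gamma<\infty$. Then the factorization exists, and GMRES satisfies*

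$$
\|\boldsymbol r_k\|\le C(1+\Gamma)^r\,2^{-k}\|\boldsymbol r_0\| .
$$

*Proof.* Apply Lemma 4.4 with $\eta$ a sufficiently small absolute constant. Then Theorem 3.1 and Corollary 3.2 apply, and the weighted norms are uniformly equivalent to the unweighted ones. In particular, $\mathcal S$, $\mathcal P$ and $\mathcal K$ are uniformly bounded. With $(q,\sigma)=\mathcal Sp$,

$$
\mathcal Kp=(I-BA)(q+H\sigma)-H\sigma .
$$

The first term has norm at most $C\rho\|p\|_{A,m}$. If $\sigma\in\mathcal V$, then $\|H\sigma\|_{A,m}\le4\|\sigma\|_{W,m}\le\frac18\|p\|_{A,m}$, by Corollary 3.2 and the choice of $\eta$. For small $\rho_0$, therefore, $\|\mathcal Kp\|_{A,m}\le\frac14\|p\|_{A,m}$ on a subspace of codimension at most $r$.

Next we bound $(I-\mathcal K)^{-1}$. Let $y=(I-\mathcal K)p$ and $z=p-q$. By (3.6), $\mathcal Kp=q-BR_pz$, so $y=z+BR_pz$. Consequently,

$$
(A+R_p)z=A\zeta,\qquad \zeta=y+\bigl((BA)^{-1}-I\bigr)(y-z).
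$$

For $\rho\le\frac12$ we have $\|\zeta\|_A\le2\|y\|_A+2\rho\|z\|_A$. By (3.3) and (3.4), $|||mz|||\le C\|\zeta\|_A$. For small $\rho_0$, it follows that $|||mz|||+\|\zeta\|_A\le C\|y\|_A$.

Adding $J(z,0)$ to (3.6) gives

$$
\operatorname{diag}(A,T)^{-1}J(p,\sigma)=\bigl(\zeta,\;T^{-1}(R_sz+GaDz)\bigr).
$$

By (3.1), (3.3) and (3.4), the right-hand side has norm at most $C\|y\|_A$. Hence $\|p\|_A\le C\Gamma\|y\|_A$. Lemma 4.5 and (4.1) complete the proof. ∎

The bound $\rho\le\rho_0$ is reached by a fixed number of cycles of any uniformly convergent pressure solver. The iteration count for a tolerance $\delta$ is then at most $\log_2(1/\delta)+C\log(2+\Gamma)$.

The constant $\Gamma$ is bounded for most time steps. To show this we keep the state fixed and vary $\tau$, as in the first Newton iteration of a step.

**Proposition 4.7.** *Suppose that the state satisfies (A1)–(A3) with $\tau=L$, and that $h\le h_0$. For every $x\ge1$, the set of $\tau\in(0,L/2]$ with $\Gamma>x$ has length at most $Cx^{-1/C}$.*

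*Proof.* Take $m,W,\mathcal V$ from Lemma 4.4 for $\tau=L$ and $\eta=\frac1{10}$. In the complex disc $\operatorname{Re}(1/\tau)>1/L$ we have $|t_i(\tau)|\ge t_i(L)$, so $|T(\tau)^{-1}|\le T(L)^{-1}$ entrywise. Eliminating the pressure shows that

$$
\Gamma\le C\bigl(1+\|(I+F)^{-1}\|\bigr),\qquad F(\tau)=T(\tau)^{-1}G(c-aDH).
$$

Throughout the disc, $\|F\|\le C$, and $\|Fs\|_{W,m}\le\frac12\|s\|_{W,m}$ on $\mathcal V$. Split $F=F_1+F_2$ by the orthogonal projection onto $\mathcal V$, and put $\Delta=\det(I+(I+F_1)^{-1}F_2)$. By (4.3), $\Delta$ is analytic and uniformly bounded, and $\Gamma\le C/|\Delta|$.

For small real $\tau$, the bound on $\Lambda$ in Corollary 4.3 gives $\|F\|\le C\tau$. So there is a constant $\tau_1>0$ such that $|\Delta|\ge\frac12$ on $(0,\tau_1]$.

Finally, we use a standard consequence of Cartan's lemma [12, Lecture 11]. Suppose an analytic function is bounded by a given constant in a disc and has modulus at least $\frac12$ at a given interior point. Then, on a given compact segment in the disc, its modulus is below $\delta$ only on a set of length at most $C\delta^{1/C}$. Apply this to $\Delta$ on $[\tau_1,L/2]$. ∎

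### 4.2. General Orderings

Many simulators do not reorder the cells. The second stage then no longer solves the transport problem exactly, and the rate depends on the Courant number.

**Theorem 4.8.** *There is $c_0>0$, depending only on $L$ and the mobilities, with the following property. Let $\nu\ge1$ and $\max(\rho,1-c_0/\nu)<\bar\rho<1$. There are $h_0$ and $C$, depending also on $\nu,\rho,\bar\rho$, such that if (A1) and (A2) hold, $\tau=\nu h$ and $h\le h_0$, then in every ordering the factorization exists and*

$$
\|\mathcal E^k\|\le C\bar\rho^{\,k}.
$$

The proof is in Appendix B.

## 5. A Model Problem

We now show that the dependence on $\nu$ cannot be removed. Let $d=2$, $\phi_i=h^2$, and $K_e=1$ on all faces, including the boundary faces. Take $\lambda_w=s^2$, $\lambda_o=(1-s)^2$, $\bar s=\frac12$ and $\bar p=x_2-x_1$, with exterior values taken at ghost cell centers. This is a steady flow towards the lower right, with $c=g=0$ and $b_e=h$. Therefore

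$$
J=\operatorname{diag}(A,T),\qquad T=h(\alpha-S_1-S_2),\qquad\alpha=2+1/\nu,
$$

where the commuting shifts $S_1$ and $S_2$ move data one cell to the right and one cell down.

Here $\Lambda=0$, so in an upwind ordering CPR converges with factor $\rho$ for every $\nu$. In the lexicographic ordering, which increases with $x_1$ and $x_2$, the behavior is different.

**Theorem 5.1.** *There are absolute constants $c_0,\nu_0>0$ with the following property. For the lexicographic ordering, every pressure solver $B$, and every even integer $\nu$ with $\nu_0\le\nu\le1/h$, there is an initial residual such that*

$$
\|\boldsymbol r_k\|\ge c_0\|\boldsymbol r_0\|\qquad\text{for all }k\le c_0\nu .
$$

*In particular, for $\tau=1$ and even $1/h$, GMRES needs at least $c_0/h$ iterations to reach a fixed tolerance.*

*Proof.* The shift $S_1$ is strictly lower triangular and $S_2$ is strictly upper triangular. The incomplete factorization of $T$ is thus $h(\alpha-S_1)(\alpha-S_2)/\alpha$, and

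$$
\mathcal E(0,s)=(0,\zeta(S_1)\zeta(S_2)s),\qquad \zeta(w)=\frac w{\alpha-w}.
$$

Let $\boldsymbol r_0=(0,s)$, where $s$ is the indicator of the $\nu\times\nu$ block in the upper left corner. Index this block by $0\le i,j<\nu$, starting from the corner. Write $\boldsymbol r_k=\Phi(\mathcal E)\boldsymbol r_0$, where $\Phi(x)=\sum_{l\le k}\Phi_lx^l$ and $\Phi(1)=1$. On the block,

$$
\boldsymbol r_k(i,j)=\sum_l\Phi_l\,u_l(i)\,u_l(j),
$$

where $u_l(i)$ is the sum of the Taylor coefficients of $\zeta^l$ up to order $i$. These coefficients are nonnegative, and $\zeta(3/2)\le3$. With $\zeta_1=\zeta(1)=(1+1/\nu)^{-1}$, we get

$$
0\le\zeta_1^l-u_l(i)\le3^l(2/3)^i .
\tag{5.1}
$$

Define

$$
\Psi(w)=\Phi(\zeta_1\zeta(w)),\qquad E(w)=\frac{\Psi(w)-\Psi(1)}{1-w}=\sum_{i\ge0}E_iw^i ,
$$

so that $E_i=\sum_l\Phi_l\zeta_1^l(u_l(i)-\zeta_1^l)$. Set $X^2=\sum_iE_i^2$ and $Y=|\Psi(1)|+X/\sqrt\nu$.

*A lower bound for $Y$.* The function $b(w)=(\alpha w-1)/(\alpha-w)$ has modulus one on the unit circle. The quotient $E/b^k$ is analytic outside the circle and vanishes at infinity. By Parseval's identity and the Cauchy–Schwarz inequality,

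$$
|E(w)|\le|b(w)|^kX(|w|^2-1)^{-1/2},\qquad |w|>1 .
$$

At $w=1+1/\nu$ we have $\Psi(w)=\Phi(1)=1$ and $b(w)\le e^{3/\nu}$. For $k\le\nu$ this gives $|1-\Psi(1)|\le e^3X/\sqrt\nu$. Hence $Y\ge e^{-3}$.

*An upper bound for $Y$.* On $|w|\le\frac12$ we have $|\Psi|\le C\sqrt\nu\,Y$. The image of this disc under $\zeta_1\zeta$ contains the disc $|x|\le\frac1{14}$. Cauchy's estimates give

$$
\eta:=(2/3)^{\nu/2}\sum_l3^l|\Phi_l|\le C^{k+1}(2/3)^{\nu/2}\sqrt\nu\,Y .
\tag{5.2}
$$

By (5.1),

$$
|\boldsymbol r_k(i,j)-\Psi(1)-E_i|\le\eta\quad(j\ge\nu/2),\qquad |E_i|\le\eta\,(2/3)^{i-\nu/2}\quad(i\ge\nu/2).
$$

Let $\varrho=\|\boldsymbol r_k\|/\|\boldsymbol r_0\|$. Summing squares over $i,j\ge\nu/2$ gives $|\Psi(1)|\le2\varrho+2\eta$. Summing over $i<\nu/2\le j$, and adding the tail of $(E_i)$, gives $X/\sqrt\nu\le C(\varrho+|\Psi(1)|+\eta)$. Thus $Y\le C(\varrho+\eta)$.

For $k\le c_0\nu$ with $c_0$ small and $\nu\geq\nu_0$ large, (5.2) gives $C\eta\le Y/2$. Therefore $e^{-3}\le Y\le2C\varrho$. ∎

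## 6. Conclusions

For incompressible two-phase flow, CPR converges independently of the mesh under the hypotheses above, and the ordering of the second stage decides whether it is also independent of the Courant number. In an upwind ordering and at weak coupling, the rate is close to that of the pressure solver, with constants independent of the grid and the permeability. For Lipschitz states, the remaining coupling lies in a subspace of bounded dimension, which GMRES removes. In the lexicographic ordering, the cost can grow linearly with the Courant number.

The analysis does not cover countercurrent flow, capillarity or compressibility. It also leaves open large time steps across discontinuous fronts. The convergence of the pressure solver is assumed throughout.

## Appendix A. Proof of Theorem 3.1

In this appendix, $\lesssim$ hides absolute constants, and $\varepsilon_0$ is decreased as needed. Since $\mu\le\varepsilon_0$, the weights of cells at distance at most two differ by a factor of at most two. For a connection $e$ we write $i=e^-$ and $j=e^+$. For vectors indexed by connections, $\|y\|_a^2=\sum_ea_ey_e^2$.

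For an interior connection, (2.2) gives

$$
J_{ij}=\begin{pmatrix}-a_e&0\\0&0\end{pmatrix},\qquad
J_{ji}=\begin{pmatrix}-a_e&-c_e\\ g_ea_e&g_ec_e-b_e\end{pmatrix}.
$$

Hence $\mathcal D_j$ and $J_{jj}$ have the same second column, $(\sum_{e^-=j}c_e,\ t_j)^T$. Define $S_j$ and $x_j$ by $\mathcal D_j(1,S_j)^T=(1/x_j,0)^T$, and set $S=x=0$ in the exterior. The pivot is invertible exactly when $1/x_j\ne0$. With

$$
\pi_e=a_ex_i,\qquad\omega_e=a_e-\pi_e(a_e+c_eS_i),
$$

the recurrence (2.3) becomes

$$
t_jS_j=\sum_{e^+=j}(g_e\omega_e+b_e\pi_eS_i),\qquad
\frac1{x_j}=\sum_{e^-=j}(a_e+c_eS_j)+\sum_{e^+=j}\omega_e .
\tag{A.1}
$$

The matrix $M-J$ consists of the off-diagonal blocks of $\mathcal L\mathcal D^{-1}\mathcal U$. It therefore has the stated form, with

$$
(R_pz)_j=\sum_{e^+=j}(a_e+c_eS_i)\,\xi_e(z),\qquad
(R_sz)_j=\sum_{e^+=j}\bigl(b_eS_i-g_e(a_e+c_eS_i)\bigr)\xi_e(z),
\tag{A.2}
$$

where $\xi_e(z)=\sum_{e'\ne e,\ e'^-=i}\pi_{e'}z_{e'^+}$.

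Put $a_i^{\rm out}=\sum_{e^-=i}a_e$. We first argue under the hypothesis

$$
\frac1{2A_{ii}}\le x_i<\infty\quad\text{for all }i,\qquad\vartheta:=\max_ix_ia_i^{\rm out}\le\frac65,
\tag{H}
$$

and verify it afterwards. Define the nonnegative nilpotent matrix $P$ by $(Py)_i=\sum_{e^-=i}\pi_ey_j$, and set

$$
U(y)^2=\sum_i\frac{((I-P)y)_i^2}{x_i},\qquad
R(y)=\sum_ea_ey_j\xi_e(y),
$$

$$
N(y)=\sum_ix_i\sum_{\substack{e\ne e'\\e^-=e'^-=i}}a_ea_{e'}y_{e^+}^2,\qquad
|||y|||^2=\|y\|_A^2+N(y).
$$

Finally, let $\psi_e(y)=y_i-\pi_ey_j=((I-P)y)_i+\xi_e(y)$.

**Lemma A.1.** *Under (H), for all $y$,*

$$
\tfrac14|||y|||^2\le\|y\|_A^2+R(y)\le|||y|||^2,\qquad 2R(y)\ge-\vartheta\|y\|_A^2,
\tag{A.3}
$$

$$
\|\xi(y)\|_a^2\le\vartheta N(y),\qquad\|\psi(y)\|_a\lesssim U(y)+|||y|||,\qquad\sum_iA_{ii}y_i^2\le2\Theta^2|||y|||^2,
\tag{A.4}
$$

*and*

$$
U(y)^2=\|y\|_A^2+R(y)+\delta(y),\qquad
\delta(y)=\sum_ec_eS_i\bigl(y_i\psi_e(y)+\pi_ey_j(Dy)_e\bigr).
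\tag{A.5}
$$

*Proof.* Clearly $|R|\le N$. With $e,e'$ running over the connections that leave $i$,

$$
N-R=\frac12\sum_ix_i\sum_{e,e'}a_ea_{e'}\bigl((Dy)_e-(Dy)_{e'}\bigr)^2
\le\sum_ix_ia_i^{\rm out}\sum_ea_e(Dy)_e^2\le\vartheta\|y\|_A^2 .
$$

Averaging $R\ge-N$ and $R\ge N-\vartheta\|y\|_A^2$ with weights $(\frac38,\frac58)$, and then with weights $(\frac12,\frac12)$, gives (A.3).

The first bound in (A.4) is the Cauchy–Schwarz inequality. The second follows from it and $a_i^{\rm out}\le\vartheta/x_i$. The third follows from (3.2) and (H).

For (A.5), expand

$$
U(y)^2=\sum_i\frac{y_i^2}{x_i}-2\sum_ea_ey_iy_j+\sum_ea_e\pi_ey_j^2+R(y).
$$

Substituting $1/x_i$ from (A.1) gives $\|y\|_A^2+R(y)+\sum_ec_eS_i(y_i^2-\pi_ey_j^2)$. The last sum equals $\delta(y)$. ∎

Given $z$, define the majorant $Z=(I-P)^{-1}|(I-P)z|$. Put $y=mz$, $Y=mZ$ and

$$
\chi_j=\sum_{e^+=j}b_e|S_i||\xi_e(z)| .
$$

Since $Z\ge|z|$ and $Z\ge PZ$, every connection satisfies

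$$
|\xi_e(z)|+\pi_eZ_j\le Z_i .
\tag{A.6}
$$

**Lemma A.2.** *Under (H) and $\Lambda_m+\mu\Theta\le\varepsilon_0$,*

$$
\|SY\|_W+\|T^{-1}\chi\|_{W,m}\lesssim\Lambda_m|||y|||,\qquad|\delta(y)|\lesssim\Lambda_m|||y|||^2 .
$$

*Proof.* Multiply the first equation of (A.1) by $Z_j$, take absolute values, and use (A.6). This gives the telescoping inequality

$$
T(|S|Z)+\chi\le|G|\,\varpi,\qquad \varpi_e=|\omega_e|Z_j .
$$

Since $T^{-1}\ge0$, both $\|SY\|_W$ and $\|T^{-1}\chi\|_{W,m}$ are at most $\Lambda_m\|\varpi\|_{F,m}$. Now

$$
\omega_eZ_j=a_e(1-\pi_e)Z_j-c_eS_i\pi_eZ_j,\qquad(1-\pi_e)Y_j=\psi_e(Y)-(DY)_e .
$$

By (A.4) and (A.6), $\|\varpi\|_{F,m}\lesssim U(Y)+|||Y|||+\|SY\|_W$. Absorbing the last term, we obtain

$$
\|SY\|_W+\|T^{-1}\chi\|_{W,m}\lesssim\Lambda_m\bigl(U(Y)+|||Y|||\bigr).
\tag{A.7}
$$

For either $\tilde y=y$ or $\tilde y=Y$, we have $|\tilde y_i|\le Y_i$ and $\pi_e|\tilde y_j|\le2Y_i$. Therefore

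$$
|\delta(\tilde y)|\lesssim\|SY\|_W\bigl(U(\tilde y)+|||\tilde y|||\bigr).
\tag{A.8}
$$

Taking $\tilde y=Y$ and using (A.3), (A.5) and (A.7) yields $|||Y|||\lesssim U(Y)$.

Next we commute $m$ with $P$. This gives $|(I-P)Y|\le|(I-P)y|+2\mu PY$. Moreover,

$$
\sum_i\frac{(PY)_i^2}{x_i}\le\vartheta\sum_jA_{jj}Y_j^2\lesssim\Theta^2|||Y|||^2 .
$$

Hence $U(Y)\le U(y)+C\mu\Theta\,|||Y|||$, and so $U(Y)+|||Y|||\lesssim U(y)$.

Now (A.7) and (A.8) with $\tilde y=y$ give $|\delta(y)|\lesssim\Lambda_mU(y)(U(y)+|||y|||)$. By (A.3) and (A.5), this implies $U(y)\lesssim|||y|||$. Both claims follow. ∎

**Verification of (H).** Since $y=mz$ is arbitrary, the two lemmas show that (H) implies

$$
(1-C\Lambda_m)\bigl(\|y\|_A^2+R(y)\bigr)\le U(y)^2\le(1+C\Lambda_m)\bigl(\|y\|_A^2+R(y)\bigr)
$$

for all $y$. Let $\boldsymbol e_i$ be a unit coordinate vector. For $y=\boldsymbol e_i$ we have $R(y)=0$ and $U(y)^2\ge1/x_i$. The vector $y=(I-P)^{-1}\boldsymbol e_i$ is nonnegative, equals one at $i$, and vanishes at later cells. For this vector, $R(y)\ge0$ and $U(y)^2=1/x_i$. Therefore

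$$
(1-C\Lambda_m)\max\bigl(a_i^{\rm out},\lambda_{\min}(A)\bigr)\le\frac1{x_i}\le(1+C\Lambda_m)A_{ii}.
\tag{A.9}
$$

This is strictly stronger than (H).

Replace $g$ by $\kappa g$, $0\le\kappa\le1$, which multiplies $\Lambda_m$ by $\kappa$. At $\kappa=0$ we have $S=0$, and (A.1) is the incomplete factorization of the M-matrix $A$ (cf. [13]). By induction, $0\le\omega_e\le a_e$ and $a_j^{\rm out}\le1/x_j\le A_{jj}$.

No pivot vanishes at $\kappa=0$. Indeed, suppose that $j$ is the first cell with $1/x_j=0$. Then $j$ has no outgoing connection, and $\omega_e=0$ on each incoming one. But $\omega_e=0$ forces $e^-$ to be a cell whose only outgoing connection is $e$ and whose incoming connections again have $\omega=0$. The cell $j$ and those upstream of it would then form a component without an exterior connection.

So (H) holds at $\kappa=0$. By (A.9) and continuity of the recurrence, the set of $\kappa$ for which (H) holds is open and closed in $[0,1]$. Thus (H) and (A.9) hold at $\kappa=1$.

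**Proof of (3.3)–(3.5).** Let $y=mz$. For every connection,

$$
|m_e(Dz)_e-(Dy)_e|\le\mu|y_j|,\qquad|m_e^{-1}D(m^2z)_e-(Dy)_e|\le\mu|y_j| .
$$

Together with (A.4), this gives (3.3).

Let $\widetilde R$ be the matrix of the quadratic form $R$. It is symmetric and nonnegative, with row sums at most $\vartheta A_{jj}$. For any symmetric matrix $X$,

$$
(Xz,m^2z)=(Xy,y)+\frac12\sum_{k,l}X_{kl}(m_k-m_l)^2z_kz_l .
$$

For $X=A+\widetilde R$, the last sum is $O(\mu^2\Theta^2)|||y|||^2$ by (A.4). By (A.2), the remaining part of $(R_pz,m^2z)$ is

$$
\sum_ec_eS_i\,m_j\xi_e(z)\,\bigl(y_i-(Dy)_e\bigr),
$$

where the sum is over interior connections. For the term with $y_i$, use $m_j|\xi_e(z)|\le2\xi_e(|y|)$ and $|y_i|\le Y_i$. For the term with $Dy$, use $m_j|\xi_e(z)|\le2Y_i$. The sum is then at most $C\|SY\|_W|||y|||\lesssim\Lambda_m|||y|||^2$ in absolute value.

The first inequality in (3.4) now follows from (A.3). So does (3.5), because $\vartheta\le1+C\Lambda$ by (A.9).

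Finally, (A.2) gives $|T^{-1}R_sz|\le T^{-1}\chi+T^{-1}|G|w$, where $w_e=(a_e+|c_eS_i|)|\xi_e(z)|$. Here

$$
\|w\|_{F,m}\lesssim\|\xi(|y|)\|_a+\|SY\|_W\lesssim|||y||| .
$$

Lemma A.2 and (3.1) yield the second inequality in (3.4). ∎

## Appendix B. Proof of Theorem 4.8

Constants may now depend on $\nu$, unless stated otherwise. Divide both equations by $h^{d-2}$ and use $hs$ as the saturation unknown. All entries of $J$ are then bounded.

Write $J=J_0+J_1$, where $J_0$ is obtained by setting $G=0$. By (A2), the entries of $J_1$ are $O(h)$. With the norm rescaled accordingly, and $|\cdot|_2$ the Euclidean norm,

$$
|J_0u|_2\le C\|u\|,\qquad|J_1u|_2\le Ch\|u\|,\qquad\|u\|\le C|u|_2 .
\tag{B.1}
$$

For small $h$, (4.2) shows that the row and column sums of the scaled matrix $T$ are at least $c_1/\nu$, and that $t_i\le C_1$. Here $c_1$ and $C_1$ do not depend on $\nu$.

**The scalar factorizations.** Let $M_A$ be the incomplete factorization of $A$, with pivots $1/x_i$. For connected cells $i<j$, put $\pi_{ij}=-A_{ij}x_i\le1$. Apply Lemma A.1 with $S=0$ and with the connections oriented by the ordering. Since $\vartheta\le1$ and $\Theta\le C$, we obtain

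$$
M_A=(I-P)^Tx^{-1}(I-P)\ge C^{-1}I,\qquad A\le2M_A .
$$

In particular, $C^{-1}\le x_i\le C$ and $\|I-M_A^{-1}A\|_A\le1$.

The matrix $M_A$ is local and well conditioned. Expanding its inverse in a Neumann series shows that the entries decay exponentially with grid distance (cf. [6]). The same is then true of $(I-P^T)^{-1}=x^{-1}(I-P)M_A^{-1}$. Hence $\Psi=(I-P^T)^{-1}\mathbf 1$ satisfies

$$
1\le\Psi_j\le C,\qquad\sum_{i<j}\pi_{ij}\Psi_i=\Psi_j-1 .
\tag{B.2}
$$

The incomplete factorization $M_T$ of $T$ has pivots $t_i$, because $T_{ij}T_{ji}=0$ for $i\ne j$. Thus $M_T-T\ge0$ and $\operatorname{diag}(1/t_i)\le M_T^{-1}\le T^{-1}$ entrywise.

It follows that $Z_T=I-M_T^{-1}T$ is nonnegative, with row sums at most $1-c_0/\nu$, where $c_0=c_1/C_1$. Likewise, $M_TZ_TM_T^{-1}$ is nonnegative with column sums at most $1-c_0/\nu$. Interpolating between $\ell^1$ and $\ell^\infty$ gives

$$
|M_T^{-1}|_2\le C,\qquad|Z_T^k|_2\le C(1-c_0/\nu)^k .
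$$

**The block pivots.** The pivots $\mathcal D_i^0$ of $J_0$ are upper triangular with diagonal $(1/x_i,t_i)$. Since $|T_{ij}|\le t_i$, their upper right entries $y_i$ satisfy $|y_j|\le C+\sum_{i<j}\pi_{ij}|y_i|$. They are therefore bounded, by (B.2).

The differences $X_j=\mathcal D_j-\mathcal D_j^0$, as long as they remain small, satisfy

$$
X_j=\sum_{i<j}\bigl(J^0_{ji}(\mathcal D_i^0)^{-1}\bigr)X_i\bigl((\mathcal D_i^0)^{-1}J^0_{ij}\bigr)+O\bigl(h+\max_{i<j}|X_i|^2\bigr).
$$

The left and right factors are bounded and upper triangular. Their diagonals are $(-\pi_{ij},T_{ji}/t_i)$ and $(-\pi_{ij},T_{ij}/t_i)$. Each product of a diagonal entry of one with a diagonal entry of the other has modulus at most $\pi_{ij}$.

Conjugate all blocks by $\operatorname{diag}(\eta,1)$, and let $|X|_\eta$ be the largest modulus of an entry after conjugation. Summing over the earlier neighbors $i$ of $j$,

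$$
|X_j|_\eta\le\sum_i(\pi_{ij}+C\eta)|X_i|_\eta+C_\eta\bigl(h+\max_i|X_i|_\eta^2\bigr).
$$

Choose $\eta$ small and then $h$ small. By (B.2) and induction on $j$, we get $|X_j|_\eta\le C'h\Psi_j$. The factorization therefore exists, and $|M-M_0|_2\le Ch$, where $M_0$ is the factorization of $J_0$.

**The error propagation matrix.** The matrix $M_0$ is block upper triangular, with diagonal blocks $M_A$ and $M_T$ and a bounded off-diagonal block. Hence $|M_0^{-1}|_2\le C$ and $|M^{-1}-M_0^{-1}|_2\le Ch$.

The first stage is the same for $J$ and $J_0$. By (B.1), $\|\mathcal E-\mathcal E_0\|\le Ch$, where $\mathcal E_0$ is the CPR matrix of $J_0$. This matrix is bounded and block upper triangular, with diagonal blocks $(I-M_A^{-1}A)(I-BA)$ and $Z_T$. Therefore

$$
\|\mathcal E_0^k\|\le C(k+1)\max(\rho,1-c_0/\nu)^{k-1}.
$$

Choose $k_1$, independently of $h$, such that $\|\mathcal E_0^{k_1}\|\le\frac12\bar\rho^{\,k_1}$. For small $h$ we then have $\|\mathcal E^{k_1}\|\le\bar\rho^{\,k_1}$, and the theorem follows. ∎
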